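# Crack Width in a Quadratic Damage Gradient: Exact Asymptotics for the Strongly Disordered Fuse Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen and Schmittbuhl argued that a crack formed by percolation in a quadratic damage profile has width $w\sim L^{2\nu/(1+2\nu)}$. We solve this problem rigorously for the two-dimensional fuse model, with its full current redistribution, when the profile is built into the thresholds and the disorder is broad. For $\nu=4/3$ the solution covers disorder exponents $\beta\le L^{-6/11-\varepsilon}$. Typical crack heights are of order $w\sim L^{8/11}$, and their distribution has the tail $\exp[-\kappa(h/w)^{11/3}]$ with an explicit $\kappa\approx0.35$. The total width is not a pure power: it is $W\simeq1.87\,w(\ln L)^{3/11}$. The crack is not self-affine. In the same range of disorder, a homogeneous network has a much wider crack, so it does not confine the crack by generating such a profile itself.

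---

The width of a brittle crack grows with sample size as $L^\zeta$, with an exponent that depends little on the material [1]. Hansen and Schmittbuhl [2] attributed this to percolation of damage in a quadratic profile produced by the fracture process. Adapting the gradient-percolation argument of Sapoval *et al.* [3], they obtained

$$\zeta=\frac{2\nu}{1+2\nu},\tag{1}$$

where $\nu$ is the correlation length exponent. For the two-dimensional fuse model they conjectured $\nu=4/3$, and hence $\zeta=8/11$. Later work has qualified this picture: a) large simulations at fixed disorder find neither $\nu=4/3$ nor a quadratic profile [4]; b) gradient-percolation fronts have been argued to be self-similar rather than self-affine [5]; c) percolation is now regarded as a finite-size regime, whose extent has been estimated numerically [6,7]. Exact results exist at infinite disorder, where the magnitudes of the currents play no role [6,8], and for static percolation in a linear gradient, where Nolin proved the width exponent [9]. Fronts in nonlinear profiles have been studied by scaling arguments and simulation [10].

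In this letter we prove Eq. (1) for a graded fuse network in which the currents do decide the order of burning. We also go beyond the exponent, obtaining the logarithmic correction, its amplitude, the tail of the height distribution and the strength. We know of no earlier derivation of these width and tail laws, even at infinite disorder. The profile is imposed, and the disorder must broaden as a power of $L$. The limit $L\to\infty$ at fixed disorder is not covered.

We take a square lattice on a cylinder of circumference $L$, with bus bars at $y=\pm L$. It has $N\le4L^2$ bonds with arbitrary positive conductances. Bond $j$, at height $y_j$, has a *level* $v_j$ and a threshold $t_j$ given by

$$v_j=u_j+g(y_j),\qquad t_j=v_j^{1/\beta},\qquad g(y)=A(y/L)^2 .\tag{2}$$

The $u_j$ are independent and uniform on $[0,1]$, and $0\le A\le1/4$. For $A=0$ this is the distribution $p(t)\propto t^{\beta-1}$ of Ref. [2]. For $A>0$, the density of bonds with level below $p\approx1/2$ is the quadratic profile $p-g(y)$.

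At each step the Kirchhoff equations are solved, the load is adjusted so that $\max_j|i_j|/t_j=1$, and the maximizing bond is removed. The process ends when the bars are disconnected. The strength $I_c$ is the largest total current reached. We draw burnt bonds on the dual lattice. A contractible dual loop is never completed, since its last bond would carry no current. The final damage therefore contains exactly one loop, which winds around the cylinder. This loop is the crack.

One property of the currents will suffice. *When bond $j$ burns, it lies on a self-avoiding path of intact bonds from bar to bar, all of whose levels satisfy*

$$v>v_j-\Delta,\qquad\Delta=2\beta\ln N .\tag{3}$$

Indeed, current flows downhill in potential, so the flow has no cycles. Repeatedly subtracting a bar-to-bar path flow that exhausts one bond decomposes it into at most $N$ path flows. One of those through $j$ carries at least $t_j/N$. Every bond on it has threshold at least $t_j/N$, and so has level at least $v_jN^{-\beta}>v_j-\Delta$.

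Let $p^*$ be the lowest value at which the bonds with $v\le p^*$ contain a winding dual loop. The path in Eq. (3) crosses this loop, so no bond above $p^*+\Delta$ ever burns. The whole current also crosses this loop, while the crack contains a bond of level at least $p^*$. In the spirit of critical-path analysis [11], we obtain

$$p^*\le I_c^\beta\le p^*N^\beta .\tag{4}$$

For $A=0$, $p^*$ is the spanning threshold of ordinary percolation, which fluctuates on the scale $L^{-1/\nu}$. Thus $I_c^\beta$ has the finite-size scaling of percolation whenever $\beta\ln L\ll L^{-1/\nu}$. For the strength, the crossover $1/\beta\sim L^{\phi}$ therefore has $\phi\le1/\nu=3/4$. The estimate from crack masses is $0.9\pm0.1$ [6].

We now fix $A>0$ and state the results. Let $m(\delta)=1/\xi(\delta)$ be the exponential decay rate, along an axis, of the two-point function of bond percolation at density $1/2-\delta$. It is continuous and increasing, with $m(0)=0$ [12]. Define $w$ by

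$$n(w)=1,\qquad\text{where }n(h)=h\,m(g(h)).\tag{5}$$

With $m_s(y)=m(|g(y)-g(s)|)$, put

$$J(s)=\int_{-s}^{s}m_s(y)\,dy,\qquad S(h)=\min_{0\le s\le h}\int_{-h}^{h}m_s(y)\,dy,\tag{6}$$

and define $s_*$ and $h_*$ by

$$J(s_*)=S(h_*)=\ln(L/w).\tag{7}$$

Let $W$ be the total vertical extent of the crack, and let $Y$ be its greatest height in the window $|x|\le w$. Assume that, for some fixed $\varepsilon>0$,

$$0<\beta\le L^{-\varepsilon}g(w).\tag{8}$$

Then the following statements hold as $L\to\infty$.

(i) *The strength is given by $I_c^\beta=1/2+g(s_c)$, where $s_c/s_*\to1$ in probability.*

(ii) *The total width satisfies $W/(2h_*)\to1$ in probability.*

(iii) *If $h/w\to\infty$ and $h\le h_*$, then $P(Y\ge h)=\exp[-(1+o(1))S(h)]$. For each $b>0$, $\langle|Y|^b\rangle^{1/b}\asymp w$.*

(iv) *With probability tending to one, every arc of the crack of horizontal extent $\ell$, where $C\ln L\le\ell\le L/2$, has vertical extent between $\min(\ell,w)/(C\ln L)$ and $C\min(\ell,w)\ln L$.*

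(v) *If the profile is removed from the thresholds, with $\beta$ and $h_*$ unchanged, then $W/h_*\to\infty$ in probability.*

Here $c$ and $C$ denote positive constants independent of $L$, and $\asymp$ means equality up to such constants. We suppress the rounding of lengths to the lattice.

These statements assume nothing about critical exponents. Substituting $\xi\simeq\xi_0\delta^{-\nu}$ gives

$$\begin{gathered}
w\simeq(\xi_0A^{-\nu}L^{2\nu})^{1/(1+2\nu)},\qquad S(h)\simeq\kappa\,(h/w)^{1+2\nu},\\
W\simeq2w\left[\frac{\ln L}{(1+2\nu)\kappa}\right]^{1/(1+2\nu)},\qquad
\kappa=\min_{0\le s\le1}\int_{-1}^1|y^2-s^2|^\nu dy .
\end{gathered}\tag{9}$$

The value $\nu=4/3$ is a theorem for site percolation on the triangular lattice [13]. We use it, and the pure power form of $\xi$, on the square lattice only to turn (i)–(v) into the numbers quoted.

The proof uses the FKG and BK inequalities, planar duality, and the bound $P(0\leftrightarrow z)\le e^{-|z|m}$, with $|z|$ the maximum norm [12]. It also uses three standard results of near-critical theory [14]. Suppose the bond densities, which may vary in space, lie within $\delta\le1/4$ of $1/2$.

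(a) Rectangles of fixed shape and size $O(\xi(\delta))$ have primal and dual crossings, each with probability at least $c$. This is the Russo–Seymour–Welsh (RSW) bound.

(b) For $r<R\le\xi(\delta)$, four alternating primal and dual arms cross an annulus with radii $r$ and $R$ with probability $\asymp\pi(R)/\pi(r)$. Here $\pi(r)$ is the critical four-arm probability from a bond to distance $r$.

(c) There is an $a>0$ such that

$$\delta\,\xi(\delta)^2\pi(\xi(\delta))\asymp1,\qquad c\Big(\frac Rr\Big)^a\le\frac{R^2\pi(R)}{r^2\pi(r)}\le\Big(\frac Rr\Big)^2 .\tag{10}$$

For $\lambda\ge1$, Eq. (10) implies

$$c\lambda^{1/2}\le m(\lambda\delta)/m(\delta)\le C\lambda^{1/a}.\tag{11}$$

Consequently $L^c\le w\le L^{1-c}$ and $J\asymp S\asymp n$. Since $m$ is increasing, a change of variables gives

$$f(\lambda h)\ge\lambda f(h)\qquad\text{for }f=n,\ J,\ S.\tag{12}$$

In particular $s_*\asymp h_*\le Cw\ln L$.

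We first need crossing probabilities with the exact rate $m$. The following is the classical subadditivity argument [12], applied to blocks; sharper estimates are given in Ref. [15]. Work at density $1/2-\delta$, and let $B(z)$ be the square of radius $\rho$ about $z$, where $1\le\rho\le1+\xi$. Put $\tau(z)=P(B(0)\leftrightarrow B(z))$. For $|z|>4\rho$, joining successive connections by RSW circuits gives $\tau(kz)\ge[c\tau(z)]^k$. Letting $k\to\infty$, we find

$$\tau(z)\le Ce^{-|z|m},\tag{13}$$

which is trivial for smaller $z$.

For a lower bound, let $r\ge10\rho$ be a multiple of $2\rho$. Consider the $4r/\rho$ points $z\in\rho\mathbb Z^2$ with $|z|=r/2$. Let $\Sigma$ be the sum over these points of the probability that $B(0)$ is joined to $B(z)$ inside the square of radius $r/2$. A path from the origin to distance $kr/2$ contains $k$ successive disjoint pieces of this kind. By BK its probability is at most $\Sigma^k$, so $\Sigma\ge e^{-rm/2}$. Take the largest term, which by symmetry has $z$ on the top side, and join that connection to its mirror image by a circuit around $B(z)$. This gives

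$$P\big(B(0)\leftrightarrow B((0,r))\text{ within distance }2r\text{ of }0\big)\ge c(\rho/r)^2e^{-rm}.\tag{14}$$

Now return to the profile. Call a bond *$s$-weak* if $v\le1/2+g(s)$, and *$s$-strong* otherwise. Weak paths are drawn on the dual lattice and strong paths on the original one. Strong bonds are subcritical inside the band $|y|<s$, and weak bonds are subcritical outside it. In both cases the local decay rate is $m_s(y)$. For either kind of path, the *cost* of an interval of heights is the integral of $m_s$ over the part where that kind is subcritical.

Let $h/w\to\infty$ with $h=O(h_*)$, and write $n=n(h)$. Take $s=O(h)$ and a box at heights $O(h)$, whose width lies between $\theta h$ and $3n^2h$ for a fixed $\theta>0$. Then, uniformly in these choices,

$$P(\text{vertical crossing})=\exp[-\text{cost}+o(n)].\tag{15}$$

To prove this, take $\rho\asymp h/n$ below all local correlation lengths in and near the box. Cut the box into slabs of height $r\approx\eta h$. For the upper bound, replace the density in each slab by its most favorable value and apply Eq. (13), using the bound one if that value is at least $1/2$. The slabs are independent. For the lower bound, use the least favorable density within distance $2r$, capped at $1/2$, and join the paths of Eq. (14) by circuits. In both cases we get a factor $n^{O(1/\eta)}$ times the exponential of minus a Riemann sum for the cost. The integrand is $O(n/h)$ and has a bounded number of monotone pieces, so the sum is in error by $O(\eta n)$. Letting $\eta\to0$ after $L\to\infty$ proves Eq. (15).

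Costs depend continuously on $s$. The level sets of the integrand end at points $\pm\sqrt{s^2\pm d}$, so changing $s$ by $\eta h$ changes a cost by $O(\sqrt\eta\,n)$.

Two further bounds follow, for $w\ll s=O(h_*)$. Cover the band with overlapping boxes of width $3n(s)^2s$. A strong path across the band either stays in one of them or travels a horizontal distance $n(s)^2s$. By RSW at density $1/2$, the latter has probability at most $e^{-cn(s)^2}$ per box. For a window of length $\ell\ge s$, therefore,

$$P(\text{an $s$-strong path crosses }|y|\le s)\le(\ell/s)\,e^{-J(s)+o(n(s))}.\tag{16}$$

Next, fix $0<\eta\le1$ and let $y_0\ge(1+\eta)s$. By Eq. (11), $m_s(y)\ge c_\eta n(s)|y|/s^2$ for $|y|\ge y_0$. By Eq. (13), a square of side $2s$ at distance $y$ from the axis contains an $s$-weak path of diameter $\eta s$ with probability at most $C(1+sm_s(y))^4e^{-\eta sm_s(y)}$. Summing over overlapping squares in the window gives

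$$P(\text{an $s$-weak path of diameter $\eta s$ lies in }|y|\ge y_0)\le(\ell/s)\,e^{-c_\eta n(s)y_0/s}.\tag{17}$$

These bounds give a first confinement of the crack. If no $s$-strong path crosses the band, duality gives $p^*\le1/2+g(s)$. Also $\Delta=o(g(w))$ by Eq. (8). Given $b$, take $H=Kh_*$ with $K\ge4$ large. Apply Eq. (16) with $s=H/2$, and Eq. (17) with $s=H$ and $y_0=2H$. With probability $1-O(L^{-b})$,

$$\text{the crack is $H$-weak and lies in }|y|\le3H.\tag{18}$$

Statement (i) now follows. For $s=(1+\eta)s_*$, Eqs. (7), (12) and (16) give $p^*\le1/2+g(s)$ with probability tending to one, and Eq. (4) bounds $I_c$ from above. For $s=(1-\eta)s_*$, place $\asymp L/s$ disjoint boxes of width $s$, spanning $|y|\le4H$, around the cylinder. By Eq. (15), each has an $s$-strong vertical crossing with probability at least $(w/L)^{1-\eta+o(1)}$. With probability tending to one, some box has one. The crack must cut it, so $I_c^\beta>1/2+g(s)$.

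The main difficulty is to control the crack locally. At infinite disorder it never takes a route of high level when a route of low level is available. At finite $\beta$, Eq. (3) allows an error $\Delta$ at every burning event, and these errors could add up along the crack. The following counting bound prevents this. *For any $\theta>0$ and $b$, with probability $1-O(L^{-b})$, no $w\times w$ square contains more than $L^\theta$ $w$-strong bonds of the crack.* The role of four-arm bonds in the proof is borrowed from the theory of the minimal spanning tree [16]. Here the arms have to be extracted from the currents.

Assume Eq. (18) and put $\delta=g(4H)$, so that $cw/\ln L\le\xi(\delta)\le w$. Let $\lambda=L^{a\theta/10}$ and $r_k=\lambda^k$. We show by induction that every square of side $r_k$ contains at most $D_k$ crack bonds above a level $q_k=1/2+O(\Delta)$, with $D_k$ independent of $L$. This is trivial for $k=0$ and $q_0=1/2$. We make the step from $k$ to $k+1$ as long as $r_k\le\xi(\delta)\lambda^{-4/a}$.

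Put $D=4D_k$ and $q_{k+1}=q_k+(D+1)\Delta$. Let $j$ be a crack bond above $q_{k+1}$. Mark the crack bonds above $q_k$ within distance $r_k$ of $j$. There are at most $D$ of them, so some interval $(q,q+\Delta]\subset(q_k,q_{k+1}]$ contains none of their levels.

Consider any annulus about $j$, of outer radius at most $r_k$, that contains no marked bond. Among the crack bonds above $q$ in its hole, let $f$ be the *last to burn*. Then $v_f>q+\Delta$. Equation (3) gives a path through $f$, intact at that moment, with all levels above $q$. Inside the outer boundary of the annulus, every other crack bond is either already burnt or has level at most $q$. The path therefore crosses the crack there only at $f$. Its two halves and the two halves of the crack form four alternating arms across the annulus. The two primal arms lie above level $q_k$, and the two dual arms do not.

Thus $j$ is *special*, in the following sense, which makes no reference to the dynamics. It lies in $|y|\le3H$, and its level is in $(1/2,1/2+\delta]$. Moreover, after deleting at most $2D$ of the dyadic annuli around it up to radius $r_k$, each remaining run of annuli has four alternating arms at level $q_k$.

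Different runs are independent, and each deleted annulus changes the bound from (b) by a constant factor. Summing over the choices of deleted annuli, a bond is special with probability at most $C\delta(\ln L)^{2D}\pi(r_k)$. By Eq. (10), a cell of a grid of mesh $r_k$ contains a special bond with probability at most

$$C(\ln L)^{2D}\,[r_k/\xi(\delta)]^a\le\lambda^{-3}.\tag{19}$$

The cells split into 16 classes, within each of which these events are independent. A square of side $r_{k+1}$ therefore meets more than $16M$ such cells with probability at most $[(\lambda+2)^2\lambda^{-3}]^M$. For a large constant $M$, the sum over all squares is $O(L^{-b})$. This completes the step, with $D_{k+1}=16MD_k$.

The induction ends after a bounded number of steps, with $r_k>\xi(\delta)\lambda^{-4/a}$ and $q_k<1/2+g(w)$. A $w\times w$ square then contains at most $C(\lambda^{4/a}\ln L)^2\le L^\theta$ of the bonds in question. The counting bound is proved.

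We may assume $\varepsilon$ so small that $wL^{\varepsilon/2}\ll L$. Equation (18) and the counting bound with $\theta=\varepsilon/4$ then yield a shortcut rule. *Let $s\ge w$. If an arc of the crack and an $s$-weak path have the same endpoints, and both lie in a window of length $wL^{\varepsilon/2}$, then the arc is $(1+o(1))s$-weak.*

Indeed, the arc has at most $M=CL^{3\varepsilon/4}\ln L$ bonds that are $s$-strong, and $M\Delta=o(g(w))$ by Eq. (8). Choose $q$ between $1/2+g(s)$ and $1/2+g(s)+M\Delta$ so that no level on the arc lies in $(q,q+\Delta]$. Suppose the arc has bonds above $q$, and apply Eq. (3) to the last of them to burn. The resulting bar-to-bar path crosses the closed curve formed by the arc and the weak path exactly once. This is impossible, because that curve is contractible.

To use the rule, we must make the crack touch weak paths. Fix a small $\eta$ and a starting height $s_0$ with $s_0/w\to\infty$. Put

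$$s_k=s_0(1+\eta)^k,\qquad n_k=n(s_k),\qquad R_k=s_ke^{12\eta n_k},\tag{20}$$

and let $\bar k$ be the first index with $s_{\bar k}\ge H$. Since $n_{\bar k}=O(\ln L)$, the shortcut rule applies throughout $|x|\le2R_{\bar k}$ if $\eta$ is small enough. By Eq. (12), $R_{k+1}\ge2R_k$ for large $L$.

In a column of width $s_k$, a *stitch* of order $k$ is an $s_k$-weak vertical crossing of $|y|\le s_{k+4}$ that meets every $s_{k+2}$-weak horizontal crossing of the column. Let $E$ be the event that an $s_k$-weak vertical crossing exists. Its cost is at most $10\eta n_k$. A horizontal crossing that avoids it must leave $|y|\le s_{k+4}$. It then contains a disjoint $s_{k+2}$-weak path of diameter $\eta s_{k+2}$ in $|y|\ge s_{k+3}$. By BK and Eq. (17), this has probability $o(P(E))$. A column therefore contains a stitch with probability at least $e^{-11\eta n_k}$. Disjoint columns are independent, so each of the two zones $R_k\le\pm x\le2R_k$ contains one, except with probability $\exp(-ce^{\eta n_k})$.

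Let $\mathcal C_k$ be the statement that the crack is $s_{k+1}$-weak in $|x|\le R_k$. Equation (18) gives $\mathcal C_{\bar k}$. *If stitches of order $k$ in the two zones are joined by an $s_k$-weak path in $|x|\le2R_{\bar k}$, then $\mathcal C_{k+1}$ implies $\mathcal C_k$.* To see this, start from any crack bond in $|x|\le R_k$ and follow the crack in both directions. Before leaving $|x|\le2R_k$, each branch crosses one of the two stitched columns. By $\mathcal C_{k+1}$ it meets the stitch. The shortcut rule applies to the arc between the two meeting points.

By duality, the joining path exists unless an $s_k$-strong path crosses the band $|y|\le s_k$ within $|x|\le2R_k$. Call that event $G_k$. Equation (16) gives

$$P(G_k)\le e^{-J(s_k)+13\eta n_k}.\tag{21}$$

We can now bound the probability that the crack reaches height $h$ in $|x|\le h$, for $w\ll h\le2h_*$. Write $n=n(h)$ and take $s_0=\eta h$. For large $b$, failure of Eq. (18), of the counting bound or of a stitch has probability below $e^{-2S(h)}$. By Eqs. (12) and (21), continuity of costs and $J\ge S$, the events $G_k$ with $s_{k+2}\ge h$ have total probability at most $e^{-S(h)+O(\sqrt\eta n)}$.

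Outside these events, let $k$ be the largest index for which $G_k$ occurs, with $k=-1$ if there is none. Descending from $\bar k$ gives $\mathcal C_{k+1}$. Hence the crack is $s$-weak in $|x|\le n^2h$, where $s=s_{k+2}<h$.

Follow the crack both ways from its high point until it reaches $y=s$ or $|x|=n^2h$. By Eq. (17), a branch reaches height $K'h$ with probability below $e^{-2S(h)}$ if $K'$ is a large constant. By RSW, a branch staying between heights $s$ and $K'h$ reaches $|x|=n^2h$ with probability at most $e^{-cn^2}$. In the remaining case there are two disjoint $s$-weak crossings between heights $s$ and $h$. They use different bonds from $G_k$. By independence, BK and Eq. (15), the joint probability is at most

$$\exp\Big[-J(s_k)-2\int_s^hm_s\,dy+O(\eta n)\Big]\le e^{-S(h)+O(\sqrt\eta n)}.$$

For $k=-1$ the term $J(s_k)$ is absent, but then $J(s)=O(\eta n)$ and the bound still holds. At fixed $\eta$ there are boundedly many values of $k$. Letting $\eta\to0$, we obtain

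$$P(\text{the crack reaches height $h$ in }|x|\le h)\le e^{-S(h)+o(n)}.\tag{22}$$

For the matching lower bound, with $h\le h_*$, we force the crack over an obstacle. Fix a small $\theta$, and then a much smaller $\eta$. Let $s_0$ be the point of $[\theta h,(1-\theta)h]$ nearest to a minimizer in Eq. (6). Let $R=he^{O(\eta n)}$ be the largest $2R_k$ with $s_k\le2h$. Let $Z$ be the event that the following paths exist:

1. an $s_1$-strong vertical crossing of $|x|\le\theta h$, $-2h\le y\le h$, which is the obstacle;
2. $s_0$-weak vertical crossings of the two boxes $2\theta h\le\pm x\le3\theta h$, $-s_0\le y\le(1+2\theta)h$;
3. an $s_0$-weak horizontal crossing of $|x|\le3\theta h$, $(1+\theta)h\le y\le(1+2\theta)h$;
4. $s_0$-weak horizontal crossings of the two boxes $2\theta h\le\pm x\le R$, $|y|\le s_0$.

The costs of the first two items add up to $S(h)+O(\sqrt\theta n)$. The third has probability at least $e^{-C\theta n}$, by a chain of RSW crossings at scale $h/n$. The fourth has probability tending to one by Eq. (16), because $J(s_0)\ge c_\theta n$ and $\eta$ is small. The last three items are positively correlated, and are independent of the first. Therefore

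$$P(Z)\ge e^{-S(h)-O(\sqrt\theta n)}.\tag{23}$$

Discard the failures of Eq. (18), of the counting bound and of the stitches. Discard also the events $G_k$ with $s_k>2h$, and the event that the crack reaches $-2h$ in $|x|\le h$. By Eqs. (12), (21) and (22), all of these together have probability at most $e^{-3S(h)/2}$, which is negligible compared with $P(Z)$.

On the rest of $Z$, the weak paths join the stitches of every order with $s_k\le2h$. The descent therefore continues to $\mathcal C_0$, and the crack cannot cut the obstacle. It does not pass below the obstacle, so it passes above. Letting $\theta\to0$ shows that Eq. (22) is an equality to the stated accuracy. The window $|x|\le h$ is covered by $O(n)$ translates of $|x|\le w$, and the tail law in (iii) follows.

Since this law holds along every sequence with $h/w\to\infty$, there is an $M$ such that $S(h)/2\le-\ln P(Y\ge h)\le2S(h)$ for $Mw\le h\le h_*$ and large $L$. Taking $h=Mw$ bounds the moments from below. For the upper bound we use reflection symmetry and $S(h)\ge ch/w$ up to $h_*$. Heights between $h_*$ and $3H=O(w\ln L)$ have probability $O(\sqrt{w/L})$, and Eq. (18) controls larger ones. This proves (iii).

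For (ii), fix a small $\sigma$. At $h=(1+\sigma)h_*$, summing Eq. (22) over the $O(L/h)$ windows gives at most $(L/w)^{-\sigma+o(1)}\to0$. At $h=(1-\sigma)h_*$, place $L/(3R)$ disjoint translates of $Z$ around the cylinder. They are independent, and the expected number that occur is at least $(L/w)^{\sigma-O(\sqrt\theta)}$, which diverges for small $\theta$. The discarded events, summed over all translates, have probability at most $(L/w)e^{-3S(h)/2}$. This tends to zero, since $S(h)\ge S(h_*)-2\sigma n(h_*)$. The highest point of the crack is thus at $(1+o(1))h_*$, and by symmetry the lowest is at $-(1+o(1))h_*$.

For (iv), note that every crack bond has $u\le1/2+g(H)$, and that $\xi_H=\xi(g(H))\asymp H/\ln L$. For $r\le\xi_H$, each $r\times r$ square blocks such bonds with probability at least $c$. They therefore cross an $r\times Cr\ln L$ box lengthwise with probability at most $L^{-4}$. There are $O(L^3)$ such boxes in the two orientations, so with probability tending to one none is crossed. This gives the lower bound in (iv), and the upper bound for $\ell\le\xi_H$. For larger $\ell$ we use $W\le6H\le C\min(\ell,w)\ln L$.

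For (v), the levels are simply the $u_j$. Fix a large $M$ and choose $\delta$ with $\xi(\delta)=M^2h_*/\ln L$. By Eq. (11), $\delta\asymp g(h_*)\gg\Delta$. Since $L/\xi(\delta/2)\ge L^c$, exponential decay gives $p^*\le1/2+\delta/2$ with probability tending to one. Then no bond above $1/2+\delta$ burns. By RSW, such bonds cross a box of width $\xi(\delta)$ and height $2Mh_*$ vertically with probability at least $L^{-C/M}$. Each horizontal strip of that height contains at least $L^c$ disjoint boxes. For large $M$, all $O(L)$ strips are therefore crossed with probability tending to one, and the crack fits in none of them. Hence $W\ge Mh_*$, which completes the proof.

We conclude that Eq. (1) is the exact exponent for typical crack heights in a quadratic profile, but that the scaling argument behind it misses three effects. First, the network does not fail when the peak of the profile reaches the percolation threshold. By (i), the peak overshoots by an amount proportional to $(\ln L/L)^{6/11}$. Second, the total width carries the factor $(\ln L)^{3/11}$, and exceeds the width of the supercritical band at failure by the factor

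$$\frac{h_*}{s_*}\to\left[\frac1\kappa\int_{-1}^1(1-y^2)^{4/3}dy\right]^{3/11}\approx1.41,\tag{24}$$

which is independent of $A$, $\xi_0$ and the conductances. Third, by (iv), the local exponent of the crack, overhangs included, is one below $w$ and zero above it. There is no range of scales on which it equals $8/11$. This proves the objection of Ref. [5] for the present model.

Equations (3) and (4) use neither planarity nor the lattice, once loops are replaced by cutsets. In three dimensions too, $I_c^\beta$ has the finite-size scaling of ordinary percolation whenever $\beta\ln L$ is small compared with the percolation window. This agrees with the measured $\nu=0.86\pm0.06$ [17], rather than with the mean-field value $\nu=2$ used for brittle solids in Ref. [2]. Our width results rely on planar estimates, and we do not claim them in three dimensions.

What happens at weaker disorder? When $\beta\sim g(w)$, the profile changes the thresholds across the band only by a factor of order one, and variations of the current can compete with it. We therefore expect Eq. (8) to be optimal apart from $\varepsilon$, although we have not proved this. Within that range, (ii) and (v) show that a quadratic profile confines the crack to $L^{8/11}(\ln L)^{3/11}$, and that a homogeneous network does not produce this confinement by itself. The roughness exponent of the homogeneous model at fixed $\beta$ remains open.

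---

[1] E. Bouchaud, J. Phys.: Condens. Matter **9**, 4319 (1997); M. J. Alava, P. K. V. V. Nukala and S. Zapperi, Adv. Phys. **55**, 349 (2006).

[2] A. Hansen and J. Schmittbuhl, Phys. Rev. Lett. **90**, 045504 (2003); cond-mat/0207360.

[3] B. Sapoval, M. Rosso and J.-F. Gouyet, J. Physique Lett. **46**, L149 (1985).

[4] P. K. V. V. Nukala, S. Šimunović and S. Zapperi, cond-mat/0311284; F. Reurings and M. J. Alava, cond-mat/0401592.

[5] M. J. Alava and S. Zapperi, Phys. Rev. Lett. **92**, 049601 (2004).

[6] A. A. Moreira, C. L. N. Oliveira, A. Hansen, N. A. M. Araújo, H. J. Herrmann and J. S. Andrade, Phys. Rev. Lett. **109**, 255701 (2012).

[7] A. Shekhawat, S. Zapperi and J. P. Sethna, Phys. Rev. Lett. **110**, 185505 (2013).

[8] S. Roux, A. Hansen, H. Herrmann and E. Guyon, J. Stat. Phys. **52**, 237 (1988).

[9] P. Nolin, Ann. Probab. **36**, 1748 (2008).

[10] M. T. Gastner and B. Oborny, New J. Phys. **14**, 103019 (2012).

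[11] V. Ambegaokar, B. I. Halperin and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).

[12] G. Grimmett, *Percolation*, 2nd ed. (Springer, Berlin, 1999), Chaps. 2, 6 and 11.

[13] S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001); H. Du, Y. Gao, X. Li and Z. Zhuang, arXiv:2205.15901.

[14] H. Kesten, Commun. Math. Phys. **109**, 109 (1987). For the formulation with varying densities, see P. Nolin, Electron. J. Probab. **13**, 1562 (2008). For the equivalence of $\xi$ with the crossing length, see H. Duminil-Copin and I. Manolescu, Forum Math. Pi **10**, e23 (2022).

[15] L. D'Alimonte and I. Manolescu, arXiv:2510.13648.

[16] C. Garban, G. Pete and O. Schramm, J. Eur. Math. Soc. **20**, 1195 (2018); Ann. Probab. **46**, 3501 (2018).

[17] T. Ramstad *et al.*, cond-mat/0311606.
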